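# Chiral Perturbation Theory Calculations At N³LO For S-wave π⁰ Production In pp Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition operator for the $pp\to pp\pi^0$ reaction at threshold is calculated at next-to-next-to-next-to-leading order (N³LO) in $\chi=\sqrt{m/M}$, in the chiral theory of pions and nucleons. This is one order beyond the existing calculations. All terms of the new order come from two-pion loops with one recoil correction, one second order coupling $c_i$, or one more power of the pion energy. Their sum is finite, contains no new constant and is obtained in closed form. At threshold it is proportional to $c_4+\frac12g_A^2(c_2+c_3)-(8+21g_A^4)/32M$. The $c_4$ term alone is as large as the long-range N²LO loop, but for standard couplings the other two terms nearly cancel it.

---

Tree calculations of the $pp\to pp\pi^0$ reaction near threshold [1,2] fall well below the data. Gedalin, Moalem and Razdolskaya [3] attributed the missing strength to a t-channel two-pion loop with isoscalar-scalar quantum numbers. The other loops with leading vertices were evaluated in Refs. [4,5], and recoil in their nucleon propagators was studied numerically in Ref. [6].

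The incoming protons have momentum $p\simeq\sqrt{Mm}$, where $M$ and $m$ are the nucleon and pion masses, so the graphs must be ordered in powers of $\chi=\sqrt{m/M}$ [2,7]. Hanhart and Kaiser [8] showed that the loops then cancel at order $\chi^2$ (NLO). Filin et al. [9,10] completed the operator at order $\chi^3$ (N²LO). They found that a logarithmic two-pion exchange term survives, while all loops with a $1/M$ correction or a coupling $c_i$ cancel. To our knowledge no higher order has been completed (see also Refs. [11,12]).

The leading term is dynamically suppressed in this channel [9], which makes the N²LO terms and their first correction important. In this note we derive that correction, the complete operator of order $\chi^4$, in the isospin symmetric theory without an explicit $\Delta$. The result is given in Eqs. (22)–(24).

As in Ref. [13], the amplitude is the matrix element of an irreducible operator between two-proton scattering states, $\mathcal M=-\langle\psi_f|\Omega|\psi_i\rangle$. The pion is at rest and has energy $\omega=m$. Proton 1 goes from $\mathbf p$ to $\mathbf p'$ in the center of mass (CM) frame, and we write

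$$\mathbf q=\mathbf p'-\mathbf p,\qquad \mathbf P=\tfrac12(\mathbf p'+\mathbf p),\qquad \boldsymbol\Sigma=\boldsymbol\sigma_1\times\boldsymbol\sigma_2 .$$

The labels $\parallel$ and $\perp$ refer to the direction of $\mathbf q$. On the energy shell $2\mathbf q\cdot\mathbf P=-M\omega$.

Let $U=\xi^2=\sqrt{1-\pi^2/F^2}+i\boldsymbol\tau\cdot\boldsymbol\pi/F$, $\Gamma_\mu=\frac12(\xi^\dagger\partial_\mu\xi+\xi\partial_\mu\xi^\dagger)$ and $u_\mu=i(\xi^\dagger\partial_\mu\xi-\xi\partial_\mu\xi^\dagger)$, and put $g=g_A$. The heavy-fermion Lagrangian [14], with nucleon time derivatives removed from the interaction, is $\frac14F^2\langle\partial_\mu U^\dagger\partial^\mu U+m^2(U+U^\dagger)\rangle+N^\dagger(i\partial_t-\mathcal H)N$, where

$$\begin{aligned}\mathcal H={}&-i\Gamma_0-\frac g2\boldsymbol\sigma\cdot\mathbf u+\frac1{2M}\Big[\boldsymbol\sigma\cdot(\hat{\mathbf p}-i\boldsymbol\Gamma)-\frac g2u_0\Big]^2\\&-c_1m^2\langle U+U^\dagger\rangle-(c_2+c_3)u_0^2+c_3\mathbf u^2-\frac i2c_4\,\boldsymbol\sigma\cdot(\mathbf u\times\mathbf u)+\dots\end{aligned}\tag1$$

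Here $\mathbf u$ and $\boldsymbol\Gamma$ are formed with $\nabla$. With $\lambda=g/2F$, $\bar c=c_2+c_3-g^2/8M$ and $\bar c_4=c_4+1/4M$, the one- and two-pion vertices are

$$\begin{aligned}H_Y&=\lambda\tau^a\boldsymbol\sigma\cdot\nabla\pi_a,\qquad H_Z=\frac\lambda{2M}\{\boldsymbol\sigma\cdot\hat{\mathbf p},\tau^a\dot\pi_a\},\\H_W&=\frac1{4F^2}\Big[\boldsymbol\tau\cdot(\boldsymbol\pi\times\dot{\boldsymbol\pi})+\frac1{2M}\{\hat p_i,\boldsymbol\tau\cdot(\boldsymbol\pi\times\nabla_i\boldsymbol\pi)\}\Big],\\H_C&=\frac1{F^2}\Big[c_3(\nabla\pi)^2-\bar c\,\dot\pi^2+2c_1m^2\pi^2+\frac{\bar c_4}2\epsilon_{ijk}\epsilon_{abc}\sigma_k\tau^c\nabla_i\pi_a\nabla_j\pi_b\Big].\end{aligned}\tag2$$

We treat the emitted pion as a classical field $\phi=e^{i\omega t}$ and introduce it by the axial rotation $U\to RUR$, with $R=\exp(i\tau_3\phi/2F)$. This standard change of variables [15] leaves the on-shell amplitude unchanged. To first order in $\phi$, and with $a_0=\tau_3\dot\phi/2F$,

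$$\delta\Gamma_0=\tfrac i2(\xi^\dagger a_0\xi-\xi a_0\xi^\dagger),\qquad\delta u_0=-(\xi^\dagger a_0\xi+\xi a_0\xi^\dagger),\qquad\delta\langle U+U^\dagger\rangle=-4\phi\pi_3/F^2 .$$

The term linear in $\pi$ in the pion Lagrangian vanishes because $\ddot\phi=-m^2\phi$. With $\kappa=\dot\phi/2F^2$ and $d=\lambda\dot\phi/M$, the emission vertices that can occur in our graphs are

$$\begin{aligned}H_K&=\kappa(\boldsymbol\tau\times\boldsymbol\pi)_3,\qquad H_D=d\,\tau_3\boldsymbol\sigma\cdot\hat{\mathbf p},\qquad H_R=-4\bar c\kappa\dot\pi_3+4c_1m^2\phi\pi_3/F^2,\\H_S&=\frac d{4F^2}\Big[\{\boldsymbol\sigma\cdot\hat{\mathbf p},\pi_3\boldsymbol\tau\cdot\boldsymbol\pi-\pi^2\tau_3\}+(\boldsymbol\pi\times\boldsymbol\sigma\cdot\nabla\boldsymbol\pi)_3\Big],\\L_P&=2\kappa\big(\pi_3\,\boldsymbol\pi\cdot\dot{\boldsymbol\pi}-\tfrac12\pi^2\dot\pi_3\big).\end{aligned}\tag3$$

The last one belongs to the pion Lagrangian. Each vertex contains a factor $\omega$ or $m^2$. The cancellations found in Refs. [8,9] are therefore built in.

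We now determine which graphs are of order $\chi^4$. Nucleon momenta count as $\chi M$, $m$ and $\omega$ as $\chi^2M$, and $4\pi F$ and $1/c_i$ as $M$. Loops are dimensionally regularized and expanded by regions [16].

A tree graph or counterterm is a rational function of the three-momenta, with integer powers of $m$ and $\omega$. It changes sign when the momenta are reversed, since $\Omega$ is a pseudoscalar. Hence it contributes to odd orders in $\chi$ only. The same holds for an irreducible loop whose momentum is of order $m$. After expansion in that momentum, it gives such a rational function times a function of ratios like $\omega/m$ and $p^2/Mm$, which are of order one.

An irreducible graph with $L$ loop momenta of order $p$ has the size

$$F^{-3}\chi^{1+2L+n+j}.\tag4$$

Here $n$ counts the factors $1/M$ and $c_i$, and $j$ counts the powers of $m/p$ or $\omega/p$ beyond the first. Two loops start at $\chi^5$, so we need $L=1$ and $n+j=1$. The pion mass can be dropped from the propagators, because it enters them at $j=2$.

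A loop with a single pion propagator then has no scale and vanishes. This removes all irreducible one-loop graphs with a four-nucleon vertex. What remains are the boxes, triangles and bubble of two-pion exchange, and the pion-pole graph with the vertex $L_P$.

At this order the subtraction of reducible parts must be specified. We use the interaction picture of $h=\sum(\hat{\mathbf p}^2/2M+H_D)$, so that $\dot O=i[h,O]+\partial_tO$ for every vertex operator $O$. Let $A_j$ be the coefficient of a pion mode in a one-pion vertex on nucleon $j$, and $Z_j$ the coefficient of its time derivative. In the spirit of the folded-diagram method [17], we assign each exchange to the mean time of its two vertices,

$$V_{1\pi}(t)=-i\int dy\,\Delta(y)\,A_1(t+\tfrac y2)A_2(t-\tfrac y2),\qquad\Delta(y)=\frac{e^{-iE|y|}}{2E}.\tag5$$

Here $E$ is the pion energy and a sum over modes is implied. For a vertex $Z_1$ or $Z_2$, $\Delta$ is replaced by $\Delta'$ or $-\Delta'$. We need the moments

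$$\int\Delta\,dy=-\frac i{E^2},\qquad\int y\Delta'\,dy=\frac i{E^2},\qquad\int y^2\Delta\,dy=\frac{2i}{E^4}.\tag6$$

In the CM frame Eq. (5) gives a one-pion exchange potential without retardation, and the usual energy $\omega/2$ for a rescattered pion. Its part linear in $\phi$, with $E^2=q^2+m^2$, is

$$\begin{aligned}\Omega_{\rm tree}={}&\frac{i\lambda(4c_1m^2-\bar c\omega^2)}{F^2(E^2-\omega^2/4)}\boldsymbol\sigma_2\cdot\mathbf q+\frac{d\lambda^2}{2ME^2}\mathbf P\cdot\mathbf q\;\boldsymbol\sigma_2\cdot\mathbf q\\&-d\lambda^2\big[q^2+2i\boldsymbol\sigma_1\cdot(\mathbf P\times\mathbf q)\big]\Big[\frac{\omega\,\boldsymbol\sigma_2\cdot\mathbf q}{4E^4}+\frac{\boldsymbol\sigma_2\cdot\mathbf P}{2ME^2}\Big]+[1\leftrightarrow2]+\dots\end{aligned}\tag7$$

This is of order $\chi^3$. The terms proportional to $d$ are the retardation correction to direct emission. The dots stand for vertices of order $1/M^2$ and $c_i/M$ (cf. Ref. [10]), which enter irreducible loops only at $\chi^5$. The loop operator is defined as the Feynman amplitude minus the iteration of Eq. (5).

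Consider first the planar and crossed boxes. Two exchanges $A$ and $B$ have mean times $t,t'$ and relative times $y,y'$. Put $\eta=t-t'$, $z=(y-y')/2$ and

$$S_j=\{A_j,B_j\},\qquad X_j=[A_j,B_j].$$

The time-ordered product on line $j$ is $\frac12(S_j+\zeta_jX_j)$, with $\zeta_{1,2}={\rm sgn}(\eta\pm z)$. In the iteration both signs are replaced by $\zeta={\rm sgn}\,\eta$. The difference is

$$-i\int V\,dt=\frac18\int dt\,dt'dy\,dy'\,\Delta(y)\Delta(y')\big[(\zeta_1-\zeta)X_1S_2+(\zeta_2-\zeta)S_1X_2+(\zeta_1\zeta_2-1)X_1X_2\big].\tag8$$

The integrand vanishes for $|\eta|>|z|$, so it can be expanded in time derivatives using

$$\zeta_{1,2}-\zeta=\pm2z\delta(\eta)+z^2\delta'(\eta)+\dots,\qquad\zeta_1\zeta_2-1=-4|z|\delta(\eta)+\dots$$

Reversing $\eta,y,y'$ shows that the $X_1X_2$ term contributes only with an even number of time derivatives, and the other two terms only with an odd number.

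Let the pions $A$ and $B$ have isospin indices $a$ and $b$ and bring momenta $\mathbf l_1$ and $\mathbf l_2=\mathbf q-\mathbf l_1$ to nucleon 1. The sign $\int$ will stand for $\int d^3l_1/(2\pi)^3$ and the isospin sums. Without derivatives Eq. (8) gives

$$V_0=\frac14\int W\,X_1X_2,\qquad W=\frac{E_1^2+E_1E_2+E_2^2}{E_1^3E_2^3(E_1+E_2)}.\tag9$$

With one derivative, the coefficient of $y^2$ in the $X_1S_2$ term of the bracket is $\frac12\mathcal D_--\frac18(\mathcal D_+-\mathcal D'_+)$. Here $\mathcal D_\pm=[\dot A_1,B_1]S_2\pm X_1\{\dot A_2,B_2\}$, and $\mathcal D'_+$ has the dot on $B$.

The sum $\mathcal D_++\mathcal D'_+$ is a total time derivative. A one-loop term $\dot G$ is removed by the unitary transformation generated by $G$, which leaves only the two-loop commutator of $G$ with $V_{1\pi}$. We may therefore set $\mathcal D_+'=-\mathcal D_+$. The $y'^2$ terms give the same after $A\leftrightarrow B$, and Eq. (6) yields

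$$V_{\rm box}=\frac i8\int\frac{[\dot A_1,B_1]S_2-3\{\dot A_1,B_1\}X_2}{l_1^4\,l_2^2}+[1\leftrightarrow2].\tag{10}$$

If the derivative belongs to a vertex $Z$, only the terms $\pm2z\delta(\eta)$ contribute, and

$$V_Z=\frac i4\int\frac{[Z_1,B_1]S_2-\{Z_1,B_1\}X_2}{l_1^2\,l_2^2}+[1\leftrightarrow2].\tag{11}$$

A triangle is assigned to the time of its two-pion vertex. At order $\chi^4$ it contains zero or two time derivatives, including that in $H_W$, so the same reversal leaves only the anticommutator on the other line. The time integrals then factorize. Each $\pi$ is replaced by $-A/l^2$ and each $\dot\pi$ by $-\dot A/l^2$, and the product is symmetrized. The $\dot\pi^2$ vertex and the $Z$ vertices drop out, because $\int\Delta'dy=\int\Delta''dy=0$.

We write $s=\mathbf l_1\cdot\mathbf l_2$, $\mathbf n=\mathbf l_1\times\mathbf l_2$ and $e=\epsilon_{ab3}$, and let $\delta$ and $\delta_\perp$ denote $\delta_{ab}$ and $\delta_{ab}-\delta_{a3}\delta_{b3}$. With the two-pion vertex on proton 2,

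$$V_C=-\frac1{2F^2}\int\frac{(c_3s\,\delta+\frac12\bar c_4\,e\,\boldsymbol\sigma_2\cdot\mathbf n)S_1}{l_1^2l_2^2},\qquad V_W=-\frac1{8F^2}\int\frac{e\big(\{\dot A_1,B_1\}+i\,\mathbf P\cdot\mathbf l_1S_1/M\big)}{l_1^2l_2^2}.\tag{12}$$

The bubbles of this order are $H_S$ with $H_W$, and $H_W$ with $\dot H_W$. Both have an odd number of time derivatives and vanish.

All the integrals reduce to $J=\int1/(l_1^2l_2^2)=1/8q$. Terms which cancel a propagator have no scale, and $\int1/(l_1^4l_2^2)$ vanishes in three dimensions. We thus set $l_2^2=0$ in the numerator and average over the azimuth about $\mathbf q$. The numerator becomes a polynomial $N(x)$ in $x=l_1^2$, and

$$\int\frac N{l_1^2l_2^2}=N(0)J,\qquad\int\frac N{l_1^4l_2^2}=N'(0)J .\tag{13}$$

The substitutions are $s=(q^2-x)/2$, $l_{1\parallel}=(s+x)/q$, $l_{2\parallel}=s/q$, $\mathbf l_{2\perp}=-\mathbf l_{1\perp}$ and $l_\perp^2=-s^2/q^2$. In particular,

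$$\begin{aligned}&\boldsymbol\sigma_1\cdot\mathbf l_2\,\boldsymbol\sigma_2\cdot\mathbf n\to\tfrac12l_\perp^2\,\boldsymbol\Sigma\cdot\mathbf q,\qquad\boldsymbol\sigma\cdot\mathbf n\,\mathbf P\cdot\mathbf n\to\tfrac12q^2l_\perp^2\,\boldsymbol\sigma\cdot\mathbf P_\perp,\\&\boldsymbol\sigma\cdot\mathbf l_1\,\mathbf P\cdot\mathbf l_2\to l_{1\parallel}l_{2\parallel}\,\boldsymbol\sigma\cdot\mathbf P_\parallel-\tfrac12l_\perp^2\,\boldsymbol\sigma\cdot\mathbf P_\perp .\end{aligned}$$

No integral has a pole in three dimensions, so the ordinary spin algebra may be used.

We next evaluate the graphs, with the emission vertex on line 1. For $H_Y$ one has $A_1=i\lambda\tau_1^a\boldsymbol\sigma_1\cdot\mathbf l_1e^{i\mathbf l_1\cdot\mathbf x_1}$, and between proton states $\tau^a\tau^b=\delta+ie$. The mean nucleon momentum at $A_1$ is $\mathbf P\pm\mathbf l_2/2$, according to whether $A_1$ stands to the left or to the right of $B_1$. On line 2 all momenta are reversed. For two vertices $H_Y$, or one $H_Z$ and one $H_Y$, on either line,

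$$\begin{aligned}S_j&=-2\lambda^2(\delta s-e\,\boldsymbol\sigma_j\cdot\mathbf n),&\{Z_j,B_j\}&=\frac{2i\lambda^2}M\big[\delta\,\mathbf P\cdot\mathbf l_2-e\,\boldsymbol\sigma_j\cdot(\mathbf P\times\mathbf l_2)\big],\\X_j&=-2i\lambda^2(\delta\,\boldsymbol\sigma_j\cdot\mathbf n+es),&[Z_j,B_j]&=-\frac{2\lambda^2}M\big[\delta\,\boldsymbol\sigma_j\cdot(\mathbf P\times\mathbf l_2)+e\,\mathbf P\cdot\mathbf l_2\big].\end{aligned}\tag{14}$$

The kinetic energy in $h$ gives

$$[\dot A_j,B_j]=\frac iM\Big(\mathbf P\cdot\mathbf l_1X_j+\frac s2S_j\Big),\qquad\{\dot A_j,B_j\}=\frac iM\Big(\mathbf P\cdot\mathbf l_1S_j+\frac s2X_j\Big).\tag{15}$$

If one vertex on line 1 is $H_K$, then, with $v=\boldsymbol\sigma_1\cdot\mathbf l_2-\boldsymbol\sigma_1\cdot\mathbf l_1$,

$$\begin{aligned}S_1&=-2i\kappa\lambda\,ev,&\{Z_1,B_1\}&=\frac{\kappa\lambda}M(2e\,\boldsymbol\sigma_1\cdot\mathbf P-i\delta_\perp\boldsymbol\sigma_1\cdot\mathbf l_2),\\X_1&=-2\kappa\lambda\,\delta_\perp v,&[Z_1,B_1]&=\frac{\kappa\lambda}M(e\,\boldsymbol\sigma_1\cdot\mathbf l_2-2i\delta_\perp\boldsymbol\sigma_1\cdot\mathbf P).\end{aligned}\tag{16}$$

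The first term of $v$ has $H_K$ in $A_1$, and for it $\dot A_1$ contains the additional piece $i\omega A_1$. Equations (14) and (16) imply $X_1S_2=-S_1X_2=8\kappa\lambda^3sv$ and $X_1X_2=-S_1S_2=8i\kappa\lambda^3v\,\boldsymbol\sigma_2\cdot\mathbf n$.

There are five contributions with $H_K$. They come, in this order, from Eq. (10), from Eq. (11) with $H_Z$ on line 1 and on line 2, and from $V_C$ and $V_W$:

$$\begin{aligned}V_1&=4\kappa\lambda^3\int\frac{s\,(iv\,\boldsymbol\sigma_2\cdot\mathbf n/M-\omega\,\boldsymbol\sigma_1\cdot\mathbf l_2)}{l_1^4l_2^2},\\V_2&=\frac{2\kappa\lambda^3}M\int\frac{i\boldsymbol\sigma_1\cdot\mathbf l_2\,\boldsymbol\sigma_2\cdot\mathbf n-2s\,\boldsymbol\sigma_1\cdot\mathbf P}{l_1^2l_2^2},\qquad V_3=-\frac{4\kappa\lambda^3}M\int\frac{v\,\mathbf P\cdot\mathbf l_2}{l_1^2l_2^2},\\V_4&=\frac{i\bar c_4\kappa\lambda}{F^2}\int\frac{v\,\boldsymbol\sigma_2\cdot\mathbf n}{l_1^2l_2^2},\qquad V_5=-\frac{\kappa\lambda}{2F^2}\int\frac{2v\,\mathbf P\cdot\mathbf l_1/M+\omega\,\boldsymbol\sigma_1\cdot\mathbf l_2}{l_1^2l_2^2}.\end{aligned}\tag{17}$$

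The vertex $H_R$ enters Eq. (11) as $Z_1=-4\bar c\kappa\delta_{a3}$, while its $c_1$ term is of order $\chi^5$ in a loop. The vertex $H_S$ forms a triangle with $S_2$. These two graphs give

$$V_6=4i\bar c\kappa\lambda^3\int\frac{\boldsymbol\sigma_1\cdot\mathbf l_2\,\boldsymbol\sigma_2\cdot\mathbf n}{l_1^2l_2^2},\qquad V_7=\frac{d\lambda^2}{F^2}\int\frac{s\,\boldsymbol\sigma_1\cdot\mathbf P+\frac i2\boldsymbol\sigma_1\cdot\mathbf l_2\,\boldsymbol\sigma_2\cdot\mathbf n}{l_1^2l_2^2}.\tag{18}$$

Direct emission acts through $\dot A_1=i[H_D,A_1]$. If $\mathbf P'$ is the mean momentum at the vertex, this equals $-\lambda d\,[l_1^2+2i\boldsymbol\sigma_1\cdot(\mathbf P'\times\mathbf l_1)]$ for a neutral pion and $-2\lambda d\,\tau_1^3\tau_1^a\,\mathbf P'\cdot\mathbf l_1$ for a charged one. Hence

$$\begin{aligned}\pi^0\pi^0:\quad[\dot A_1,B_1]&=4i\lambda^2d\,(\boldsymbol\sigma_1\cdot\mathbf l_1\mathbf P\cdot\mathbf l_2-s\,\boldsymbol\sigma_1\cdot\mathbf P),\\\{\dot A_1,B_1\}&=-2i\lambda^2d\,[2i\mathbf P\cdot\mathbf n+(s+x)\boldsymbol\sigma_1\cdot\mathbf l_2],\\\pi^+\pi^-:\quad[\dot A_1,B_1]&=-2i\lambda^2d\,\boldsymbol\sigma_1\cdot\mathbf l_2\,(2\delta_\perp\mathbf P\cdot\mathbf l_1+ies),\\\{\dot A_1,B_1\}&=-2i\lambda^2d\,\boldsymbol\sigma_1\cdot\mathbf l_2\,(\delta_\perp s+2ie\,\mathbf P\cdot\mathbf l_1).\end{aligned}$$

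The neutral box, the charged box and the triangle $V_W$ are then

$$\begin{aligned}V_8&=d\lambda^4\int\frac{s(\boldsymbol\sigma_1\cdot\mathbf l_1\mathbf P\cdot\mathbf l_2-s\,\boldsymbol\sigma_1\cdot\mathbf P)-3\boldsymbol\sigma_2\cdot\mathbf n\,\mathbf P\cdot\mathbf n+\frac{3i}2(s+x)\boldsymbol\sigma_1\cdot\mathbf l_2\,\boldsymbol\sigma_2\cdot\mathbf n}{l_1^4l_2^2},\\V_9&=4d\lambda^4\int\frac{s\,\boldsymbol\sigma_1\cdot\mathbf l_2\,(i\boldsymbol\sigma_2\cdot\mathbf n-2\mathbf P\cdot\mathbf l_1)}{l_1^4l_2^2},\qquad V_{10}=-\frac{d\lambda^2}{F^2}\int\frac{\boldsymbol\sigma_1\cdot\mathbf l_2\,\mathbf P\cdot\mathbf l_1}{l_1^2l_2^2}.\end{aligned}\tag{19}$$

In the pion-pole graph one leg of $L_P$ is the neutral field $\pi^{e}=-i\lambda\boldsymbol\sigma_1\cdot\mathbf q/q^2$ of proton 1. The other two legs end on proton 2 and must form an isoscalar, so that $\pi_3^2\to\rho/3$, with $\rho=\langle\pi^2\rangle$. Then

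$$L_P\to2\kappa\big(\tfrac12\pi^{e}\dot\rho-\tfrac16\dot\pi^{e}\rho\big),\qquad\rho=\frac12\int\frac{\delta\,S_2}{l_1^2l_2^2}=-\frac32\lambda^2q^2J .\tag{20}$$

Each time derivative gives $-i\omega/2$, so the static $\rho$ suffices, and

$$V_{11}=-\tfrac12\kappa\lambda^3\omega J\,\boldsymbol\sigma_1\cdot\mathbf q .\tag{21}$$

We apply Eq. (13) and replace $\omega\,\boldsymbol\sigma\cdot\mathbf q$ by $-2q^2\boldsymbol\sigma\cdot\mathbf P_\parallel/M$, which is allowed because the difference is a total time derivative. In $V_8$ we also replace $\boldsymbol\sigma_2\cdot\mathbf P_\perp$ by $-\boldsymbol\sigma_1\cdot\mathbf P_\perp$, which is equivalent once $[1\leftrightarrow2]$ is added. The coefficients of the three spin structures, in units of $g\dot\phi\,q/(32F^5M)$, are as follows.

| | $\boldsymbol\sigma_1\cdot\mathbf P_\parallel$ | $\boldsymbol\sigma_1\cdot\mathbf P_\perp$ | $i\boldsymbol\Sigma\cdot\mathbf q$ |
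|---|---|---|---|
| $V_1$ | $-g^2$ | $0$ | $3g^2/8$ |
| $V_2$ | $-g^2/2$ | $-g^2/2$ | $-g^2/16$ |
| $V_3$ | $0$ | $g^2/4$ | $0$ |
| $V_4$ | $0$ | $0$ | $-M\bar c_4/4$ |
| $V_5$ | $1/2$ | $-1/4$ | $0$ |
| $V_6$ | $0$ | $0$ | $-g^2M\bar c/8$ |
| $V_7$ | $g^2/4$ | $g^2/4$ | $-g^2/32$ |
| $V_8$ | $3g^4/64$ | $17g^4/128$ | $3g^4/256$ |
| $V_9$ | $g^4/8$ | $3g^4/16$ | $3g^4/32$ |
| $V_{10}$ | $-g^2/8$ | $-g^2/16$ | $0$ |
| $V_{11}$ | $g^2/4$ | $0$ | $0$ |

Adding the rows and the emission from line 2, and setting $\dot\phi=im$, we obtain the complete N³LO operator,

$$\boxed{\;\Omega^{(4)}=\frac{i\,g_Am\,|\mathbf q|}{32F^5M}\Big[(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot\big(f_\parallel\mathbf P_\parallel+f_\perp\mathbf P_\perp\big)+if_\times(\boldsymbol\sigma_1\times\boldsymbol\sigma_2)\cdot\mathbf q\Big]\;}\tag{22}$$

with

$$\begin{aligned}f_\parallel&=\frac12-\frac98g_A^2+\frac{11}{64}g_A^4,\qquad f_\perp=-\frac14-\frac1{16}g_A^2+\frac{41}{128}g_A^4,\\f_\times&=-\frac18+\frac9{16}g_A^2+\frac{31}{128}g_A^4-\frac M2\Big[c_4+\frac{g_A^2}2(c_2+c_3)\Big].\end{aligned}\tag{23}$$

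The operator is finite, as it must be, since no counterterm exists at this order.

At threshold $\mathbf q=-\mathbf p$ and $\mathbf P=\mathbf p/2$. For a singlet final state $i(\boldsymbol\sigma_1-\boldsymbol\sigma_2)$ is equivalent to $\boldsymbol\Sigma$. In the normalization $-\Omega=2\mathcal A\,\boldsymbol\Sigma\cdot\mathbf p$ of Refs. [9,10], the $^3P_0\to{}^1S_0$ amplitude is $\mathcal A^{(4)}=-g_Amp\,(\frac12f_\parallel+f_\times)/(64F^5M)$. The $g_A^3/M$ terms cancel in this combination, leaving

$$\boxed{\;\mathcal A^{(4)}=\frac{g_A\,m\,p}{128F^5}\Big[c_4+\frac{g_A^2}2(c_2+c_3)-\frac{8+21g_A^4}{32M}\Big].\;}\tag{24}$$

The formulas used above reproduce three published results. First, insert Eq. (16) into Eq. (9). Since $W=-2\,\partial[E_1E_2(E_1+E_2)]^{-1}/\partial l_\perp^2$, a partial integration gives, up to a contact term,

$$\mathcal A^{(3)}_{\rm loop}=-\frac{g_A^3m}{2F^5}\int\frac1{2E_1E_2(E_1+E_2)} .\tag{25}$$

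This is the N²LO loop of Ref. [10], Eq. (12), including its sign.

Second, put $\phi=0$ and restore general isospin by $e\to\epsilon_{abc}\tau_j^c$. With $T=\boldsymbol\tau_1\cdot\boldsymbol\tau_2$, Eqs. (10), (11), (14) and (15) give the recoil correction to the two-pion exchange potential,

$$\frac{\lambda^4q^2J}{32M}\Big[18(1+2T)q^2-3(9+2T)(q^2\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2-\boldsymbol\sigma_1\cdot\mathbf q\,\boldsymbol\sigma_2\cdot\mathbf q)+2i(15-2T)(\boldsymbol\sigma_1+\boldsymbol\sigma_2)\cdot(\mathbf P\times\mathbf q)\Big].$$

In coordinate space this is

$$\frac{\lambda^4}{32\pi^2Mr^6}\Big[27(1+2T)+3(9+2T)(S_{12}-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2)-2(15-2T)\,\mathbf L\cdot\mathbf S\Big].$$

All six coefficients agree with the massless limit of the $g_A^4$ terms in Eq. (19) of Friar [18], for his off-shell parameters $\mu=1$, $\nu=\frac12$.

Third, if $d\,\mathbf P$ is replaced by a constant vector $\mathbf b$, the terms of $V_8+V_9$ linear in $\mathbf b$ are the box contribution to the static axial current. Subtracting $\frac i4\int[\dot A_1A_2,B_1B_2]/(l_1^4l_2^2)$ is a unitary transformation, and changes the weights $(1,-3)$ in Eq. (10) to $(0,-4)$. The sum then becomes $\lambda^4q^2J(\boldsymbol\sigma_1\cdot\mathbf b_\parallel+\frac32\boldsymbol\sigma_1\cdot\mathbf b_\perp-\boldsymbol\sigma_2\cdot\mathbf b_\perp)$. With this one choice of convention, all three coefficients agree with Eq. (42) of Ref. [19], taken for two protons and $m=0$.

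Two comments on Eq. (22) are in order. The first concerns off-shell conventions. The $g_A^5$ and $g_A^3(c_2+c_3)$ terms belong with the tree operator defined by Eq. (5). A different off-shell form of that operator changes them by a commutator with $V_{1\pi}$, so that $\mathcal M$ is unchanged. The other terms are not affected, because tree graphs between $pp$ states involve only $\pi^0$ exchange and are proportional to $g_A^3$ or $g_Ac_i$.

A change of Friar's parameters in the potential modifies the tree operator through its commutator with $H_D$. It leaves Eq. (22) unchanged at this order, because the tree graph with $H_K$ has no $pp$ matrix element.

The second comment concerns the mechanism of Ref. [3]. For an exchanged pion of energy $Q^0$, Eq. (20) is proportional to $3m-4Q^0$. The t-channel loop of Ref. [3] contains the factor

$$6mQ^0-2Q^2-\tfrac52m^2=-\tfrac32m(3m-4Q^0)-2(Q^2-m^2).$$

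The first term has the form of $V_{11}$. The second and much larger term has no pion pole, and is among the order $\chi^2$ terms that cancel [8]. The pion-pole part of the isoscalar-scalar loop thus first appears at N³LO, as one of eleven contributions. Moreover, $c_3$ occurs in Eq. (22) only through $c_2+c_3$. The strong central two-pion attraction, which is proportional to $c_3$, therefore acts at this order only through the wave functions.

To see the size of the new terms we take $g_A=1.26$, $m=135$ MeV and $M=938$ MeV. For the couplings we use $c_2=3.28$, $c_3=-4.69$ and $c_4=3.40$ GeV$^{-1}$, from Eq. (10) of Ref. [12]. Then $f_\parallel=-0.85$, $f_\perp=0.46$ and $f_\times=0.31$. In units of $m/(16\pi^2F^5)$, the long-range N²LO loop is $\frac12g_A^3\ln(p^2/m^2)=1.94$, and the three terms of Eq. (24) give

$$1.88-0.62-1.12=0.14 .$$

Of this total, $V_{11}$ contributes $-0.23$. The individual N³LO terms are comparable with the N²LO loop, so a calculation keeping only the $c_i$ loops or only the recoil corrections would be misleading. Their near cancellation depends on the couplings: a change of $1$ GeV$^{-1}$ in $c_4$ shifts the sum by $0.55$.

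We have calculated the operator and not the cross section. The latter requires the N²LO contact constant, and wave functions from a potential that includes the $c_i$ and $1/M$ parts of two-pion exchange. That constant can absorb $\mathcal A^{(4)}$ at a single kinematic point, but it cannot reproduce the nonanalytic momentum dependence of Eq. (22). The $\Delta$ isobar is included here only through the $c_i$, so with an explicit $\Delta$ the operator remains known only to N²LO [10]. Finally, Eq. (22) applies for $q\gg m$. Its corrections of relative size $m/q$ belong to order $\chi^5$, together with the first two-loop graphs.
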